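\documentclass{amsart}
\usepackage{amssymb,amsmath,array}

\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\hG}{\mathfrak{h}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Links of terminal threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the integral homology of the link of an arbitrary
three-dimensional terminal singularity, and we list the groups which
occur in each class of Mori's classification. For the Gorenstein ones,
that is, for isolated compound Du Val singularities, this classifies the
links up to diffeomorphism: they form one two-parameter family, together
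with nine exceptional manifolds.
\end{abstract}

\maketitle

\section{Introduction}

This article has two aims: to express the homology of the link of a
terminal threefold singularity in terms of a root system, and to deduce
from this expression the complete list of possibilities.

Terminal singularities are the singularities of minimal models. In
dimension three, their equations have been known since the work of Reid
and Mori \cite{Re83,Mo,Re87}. The Gorenstein ones are the isolated
compound Du Val (cDV) points, and the others are cyclic quotients of cDV
or smooth points. Their topology is less well understood. The link $L$ of
an isolated cDV point is a simply connected spin $5$-manifold, so by
Smale's theorem \cite{Sm} it is determined by $H_2(L,\ZM)$. The problem is
to find this group, and above all its torsion.

The rank is that of the local class group \cite{Fl}. It was computed by
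Koll\'ar in type $cA$ \cite{Ko91}, and studied by Caib\u ar for
non-degenerate equations \cite{Cai}. The torsion is accessible in the
weighted homogeneous case, through Seifert bundles \cite{Ko05} or the
integral monodromy \cite{HM}. The closest work to ours is that of Ishikawa
and Katanaga \cite{IK}. They show that there is no torsion in type $cA_n$.
In type $cD_n$ with $n>4$, they find the rank when the equation is Newton
non-degenerate, and the whole group for certain weighted homogeneous
equations. They leave aside the types $cD_4$, $cE_6$, $cE_7$ and $cE_8$.

We treat all terminal singularities, with no assumption on the equation.
Let $M_m$ be the simply connected spin $5$-manifold with
$H_2=(\ZM/m)^2$, and let $\Sigma=S^2\times S^3$. We prove that \emph{the
links of isolated cDV points are exactly the connected sums
$b\Sigma\,\#\,kM_2$, with $b,k\geqslant 0$, and the nine manifolds}
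\begin{equation}\label{eq:nine}
\begin{gathered}
M_3,\qquad M_3\#\Sigma,\qquad M_3\#2\Sigma,\qquad M_4,\qquad M_4\#\Sigma,\\
M_5,\qquad M_6,\qquad M_3\#M_3,\qquad M_2\#M_4 .
\end{gathered}
\end{equation}
The last one is the link of $x^2+y^3+z^5+z^3t^6+zt^{13}=0$. It is not the
link of any weighted homogeneous isolated singularity, so the list cannot
be obtained from that case. In higher index, we determine all the homology
groups which occur, and we show that each type has only finitely many
links. In that case we do not decide when two links with the same homology
are diffeomorphic.

As in \cite{Re83,KaMo}, we regard the threefold, or its index one cover,
as a one-parameter smoothing of a Du Val surface singularity. Let $Q$ and
$P$ be the root and weight lattices attached to this surface. The
smoothing has a monodromy $h$, which lies in a given coset of the Weyl
group in $\Aut(Q)$, and we show that in every case
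\[
H_2(L,\ZM)\simeq Q\big/\bigl(Q\cap(1-h)P\bigr).
\]
Moreover, every element of the coset comes from a terminal singularity.
What remains is a calculation with lattices.

The article is divided as follows. The formula is proved in Section
\ref{sec:homology}. In Section \ref{sec:real} we construct singularities
with prescribed monodromy, and we show that the monodromy determines the
link. Section \ref{sec:lattices} contains the lattice calculations. The
classification is given in Section \ref{sec:gor} for Gorenstein
singularities and in Section \ref{sec:higher} for the others, where we
also draw some consequences for intersection cohomology.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Terminal singularities and root systems}\label{sec:homology}

\subsection{Context}

Singularities are complex analytic germs, and homology has integer
coefficients. Let $R$ be an irreducible root system of type $ADE$; we
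allow the empty system $A_0$. We denote by $Q\subset P$ its root and
weight lattices and by $W$ its Weyl group. The scalar product on
$V=\QM\otimes Q$ is normalized so that roots have square $2$. Thus $Q$ is
even, and $P$ is its dual. The isometry group $\Aut(Q)$ is the semi-direct
product of $W$ and the group of diagram automorphisms, and we have
\cite[Chap.~VI]{Bo}
\begin{equation}\label{eq:kernel}
W=\ker\bigl(\Aut(Q)\to\Aut(P/Q)\bigr).
\end{equation}
For $h\in\Aut(Q)$, we set
\[
H(h)=Q\big/\bigl(Q\cap(1-h)P\bigr).
\]

Let $\Gamma'\subset SL_2(\CM)$ be a finite subgroup of type $R$. We set
$S'=\CM^2/\Gamma'$ and $K'=S^3/\Gamma'$. The Milnor fiber $F$ of $S'$ has
the homotopy type of a bouquet of $2$-spheres, and its boundary is $K'$.
The exact sequence
\[
0\to H_2(F)\to H_2(F,\partial F)\to H_1(K')\to 0
\]
can be identified with $0\to Q\to P\to P/Q\to 0$, the intersection form
being the opposite of the scalar product. We fix the resulting isomorphism
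$P/Q\simeq H_1(K')$. A \emph{marking} of the Milnor fiber of a smoothing
of $S'$ is an identification of its $H_2$ with $Q$, as above, which
induces this isomorphism. Markings exist, because all smoothings come from
the semiuniversal deformation. By \eqref{eq:kernel}, they are unique up
to $W$.

\subsection{Elephants}

Let $(X,0)$ be a terminal threefold singularity of index $r$, with link
$L$. Let $X'\to X$ be its index one cover, with link $L'$. The covering
group is cyclic of order $r$, and acts freely outside the origin.

\begin{theorem}[{\cite{Re83}, \cite[(6.4)]{Re87}}]
The germ $X'$ is smooth or is an isolated cDV point. The general member of
$|-K_X|$ through $0$ has at worst a Du Val singularity.
\end{theorem}

In particular $X'$ is a hypersurface, so $L'$ is simply connected and
stably parallelizable \cite{Mi}, and $\pi_1(L)\simeq\ZM/r$.

By an \emph{elephant} we mean any member $S=\CM^2/\Gamma$ of $|-K_X|$
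through $0$ which is smooth or Du Val. Its inverse image in $X'$ is a
Cartier divisor $S'=\{t=0\}$. We may take for $t$ an eigenfunction with
the same character as a generator of $\omega_{X'}$, and this character is
faithful. Let $g$ be the generator of the covering group such that
\[
t\circ g=e^{2\pi i/r}\,t .
\]
The surface $S'$ is Cohen--Macaulay and \'etale over $S$ outside $0$.
Hence it is normal, and $S'=\CM^2/\Gamma'$, where $\Gamma'$ is normal in
$\Gamma$ and $\Gamma/\Gamma'$ is generated by $g$. We call
$(\Gamma',\Gamma,g)$ the \emph{datum} of $(X,S)$, and $R$ will always be
the root system of $\Gamma'$.

The \emph{type} of $X$ is given by the types of $S'$ and $S$, for a
general elephant. For $r=1$ these are the usual types $cA_n$, $cD_n$,
$cE_n$. For $r>1$, the cyclic quotients of the finite subgroups of
$SL_2(\CM)$ give the following table, whose rows correspond to Mori's
classes \cite[(6.4)]{Re87}.
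\[
\begin{array}{l|c|l|l|l}
\text{class}& r & S' & S & g\text{ on }H_1(K')\\
\hline
cA/r & r & A_n\ (n\geqslant0) & A_{r(n+1)-1} & 1\\
cAx/2& 2 & A_{2m-1}\ (m\geqslant2) & D_{m+2} & -1\\
cAx/4& 4 & A_{2m}\ (m\geqslant1) & D_{2m+3} & -1\\
cD/2 & 2 & D_n\ (n\geqslant4) & D_{2n-2} & \text{of order }2\\
cD/3 & 3 & D_4 & E_6 & \text{of order }3\\
cE/2 & 2 & E_6 & E_7 & -1
\end{array}
\]
The last column is the action of $\Gamma$ by conjugation on the
abelianization of $\Gamma'$. To a datum we attach the $W$-coset
\[
C=\{h\in\Aut(Q)\mid h\text{ acts on }P/Q\simeq H_1(K')\text{ as }g^{-1}\}.
\]
Thus $C=W$ if $r=1$ and in the class $cA/r$, while $C=-W$ in the classes
$cAx/2$, $cAx/4$ and $cE/2$.

\subsection{Monodromy}\label{subsec:monodromy}

Embed $X'$ in $\CM^3\times\CM$ so that $t$ is the last coordinate and $g$
is unitary. Let $B_\varepsilon$ be the closed ball of radius $\varepsilon$
in $\CM^3$ and $D$ the closed disc of radius $\delta$ in $\CM$, with
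$0<\delta\ll\varepsilon\ll1$. After rounding corners, the boundary of
$X'\cap(B_\varepsilon\times D)$ is diffeomorphic to $L'$ (see
\cite[Chap.~2]{Lo84}). This holds equivariantly, since the vector fields
involved can be averaged. So $L'=M'\cup N'$, where
\[
M'=X'\cap(B_\varepsilon\times\partial D),\qquad
N'=X'\cap(\partial B_\varepsilon\times D).
\]
The function $t$ makes $M'$ a bundle over $\partial D$, whose fiber $F$
over $\delta$ is a Milnor fiber of $S'$. It makes $N'$ a bundle over $D$.
Radial transport for an invariant connection gives an equivariant
trivialization $N'\simeq K'\times D$.

Dividing by $g$, we obtain $L=M\cup N$. Here $N$ is an oriented disc
bundle over $K=S^3/\Gamma$, and $t^r$ makes $M$ a bundle over a circle,
with fiber $F$. Its monodromy is the transport along the path
$t=\delta e^{2\pi i\theta/r}$, $0\leqslant\theta\leqslant1$, followed by
$g^{-1}$. Through a marking, it defines an element $h\in\Aut(Q)$, which we
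call the \emph{monodromy} of $(X,S)$. It is well defined up to conjugation
by $W$. The transport can be chosen to be the identity on $K'$, so
$h\in C$.

\subsection{Homology of the link}

The following calculation is modeled on the usual one for an open book
decomposition, which is the case $r=1$.

\begin{theorem}\label{th:formula}
Let $h$ be the monodromy of $(X,S)$, and let $b=\dim V^h$. Then
\[
H_1(L)\simeq\ZM/r,\qquad H_2(L)\simeq H(h),\qquad
H_3(L)\simeq\ZM^b\oplus\ZM/r,\qquad H_4(L)=0 .
\]
\end{theorem}

\begin{proof}
We have $H_1(F)=0$ and $H_1(F,\partial F)\simeq H^3(F)=0$. The Wang
sequences of $M$ and of $(M,\partial M)$ give
\[
H_1(M)\simeq\ZM,\qquad H_2(M)\simeq Q/(1-h)Q,\qquad
H_2(M,\partial M)\simeq P/(1-h)P .
\]
The natural map $H_2(M)\to H_2(M,\partial M)$ is induced by $Q\subset P$,
so its image is $H(h)$. It factors as
\[
H_2(M)\xrightarrow{\ \alpha\ }H_2(L)\xrightarrow{\ \beta\ }
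H_2(L,N)\simeq H_2(M,\partial M).
\]

By excision and the Thom isomorphism, $H_2(L,M)\simeq H_0(K)$ is freely
generated by a fiber of $N\to K$. On the boundary of this disc, $t^r$ has
winding number $r$. Hence $H_2(L,M)\to H_1(M)$ is injective, and $\alpha$
is surjective. On the other hand $H_2(N)\simeq H_2(K)=0$, so $\beta$ is
injective. Therefore $H_2(L)\simeq H(h)$, a group of rank $b$. The other
groups follow from $\pi_1(L)\simeq\ZM/r$ and Poincar\'e duality.
\end{proof}

\section{Singularities with prescribed monodromy}\label{sec:real}

In this section we start from a datum: finite subgroups
$\Gamma'\lhd\Gamma$ of $SL_2(\CM)$ and a generator $g$ of
$\Gamma/\Gamma'$, of order $r$.

\subsection{The semiuniversal deformation}

We use the semiuniversal deformation together with its symmetries, as in
\cite{Sl}. Write $S'=\{f(x,y,z)=0\}$, where $x$, $y$, $z$ and $f$ are
weighted homogeneous eigenvectors of $g$. Let $m_1,\dots,m_n$ be a
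monomial basis of the Milnor algebra. The semiuniversal deformation
$\SC\to B=\CM^n$ is defined by
\[
\mathcal F(x,y,z,u)=f+u_1m_1+\dots+u_nm_n=0 .
\]
We let $g$ act diagonally on $B$ so that $\mathcal F$ is an eigenvector.
The relative $2$-form $\omega=dx\,dy\,dz/d\mathcal F$ is then an
eigenvector too. On $S'$ it is a constant multiple of the standard form of
$\CM^2$. Since $\Gamma\subset SL_2(\CM)$, it follows that
$g^*\omega=\omega$.

Let $\hG=\operatorname{Hom}(Q,\CM)$. An element of $\hG$ is \emph{regular}
if it vanishes on no root; its stabilizer in $W$ is then trivial. The
\emph{period} of a marking $\iota:Q\to H_2(\SC_u)$ is the element
$\lambda:v\mapsto\int_{\iota(v)}\omega$ of $\hG$.

\begin{theorem}[\cite{Br,Lo75}]\label{th:period}
The map which sends $u$ to the $W$-orbit $[\lambda]$ of its periods
extends to an isomorphism $(B,0)\simeq(\hG/W,0)$. The smooth fibers
correspond to the regular orbits. The pullback of $\SC$ to $\hG$ has a
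simultaneous resolution $\widetilde\SC\to\hG$.
\end{theorem}

Let $\iota$ be a marking of $\SC_u$ with period $\lambda$, and let
$h\in C$. Then $g_*\circ\iota\circ h$ is a marking of $\SC_{gu}$, and its
period is $\lambda\circ h$. Hence
\begin{equation}\label{eq:action}
g[\lambda]=[\lambda\circ h]\qquad(\lambda\in\hG,\ h\in C).
\end{equation}

\subsection{Arcs}

The Puiseux series below are those which attach a Cartan subalgebra over
$\CM((t))$ to a conjugacy class of $W$ in \cite{KL}. We use them for a
coset.

\begin{theorem}\label{th:real}
For each $h\in C$, there is a terminal singularity $X$ with an elephant
$S$ having the given datum and monodromy $h$. We can arrange that $S'$ and
$S$ have the same types as for a general elephant.
\end{theorem}

\begin{proof}
Let $d$ be the order of $h$. Choose a regular element of $\hG$, and write
it as $\mu_0+\dots+\mu_{d-1}$ with
$\mu_j\circ h=e^{2\pi ij/d}\mu_j$. For an integer $e\geqslant1$, consider
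the multivalued function
\[
\lambda(t)=\sum_{j=0}^{d-1}t^{\,r(e+j/d)}\mu_j .
\]
Its value on a root is a non-zero polynomial in $t^{r/d}$, so $\lambda(t)$
is regular for small $t\neq0$. When the argument of $t$ increases by
$2\pi/r$, the element $\lambda(t)$ becomes $\lambda(t)\circ h$. Since
$h^r\in W$ by \eqref{eq:kernel}, the map $\gamma(t)=[\lambda(t)]$ is
single-valued, and hence polynomial in $t$. It vanishes to order at least
$e$ at $0$. By \eqref{eq:action}, we have
$\gamma(e^{2\pi i/r}t)=g\gamma(t)$.

Therefore $g$ acts on
\[
X'=\{\mathcal F(x,y,z,\gamma(t))=0\}\subset\CM^4,
\]
multiplying $t$ by $e^{2\pi i/r}$. The fiber over $t=0$ is $S'$, and the
nearby fibers are smooth. Thus the germ $X'$ is smooth outside $0$. The
action is free there, because it is free on $S'\setminus\{0\}$ and on the
non-zero values of $t$. Let $X$ and $S$ be the quotients of $X'$ and $S'$.

The generator $dt\wedge\omega$ of $\omega_{X'}$ has a faithful character,
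and $t^{-1}dt\wedge\omega$ is invariant. So $X$ has index $r$ and
$K_X+S\sim0$. As $S$ is Du Val and $X$ is smooth outside $0$, the pair
$(X,S)$ is purely log terminal by inversion of adjunction
\cite[Theorem 5.50]{KoMo}. Its discrepancies along exceptional divisors
are integers, so they are non-negative. For a divisor $E$ over $0$, we get
\[
a(E,X)=a(E,X,S)+\operatorname{ord}_E(S)>0 .
\]
Hence $X$ is terminal.

Let $\iota_0$ be the marking of the fiber over $\delta$ with period
$\lambda(\delta)$, and let $\iota_1$ be its transport to
$\delta e^{2\pi i/r}$. The period of $\iota_1$ is
$\lambda(\delta)\circ h$. The monodromy $h'\in C$ is defined by
$\iota_1=g_*\circ\iota_0\circ h'$, so this period is also
$\lambda(\delta)\circ h'$. Now $h'h^{-1}$ lies in $W$ and fixes a regular
element. Thus $h'=h$.

Finally, the inverse image of a general elephant is a graph
$t=\psi(x,y,z)$ with $\psi(0)=0$. Its equation agrees with $f$ in degrees
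less than $e$. For large $e$, it is isomorphic to $S'$ by finite
determinacy. The type of $S'$ and the index determine the type of $S$,
except that one may have to choose between $A_{4m-1}$ and $D_{m+2}$, with
$m\geqslant2$. Neither of these deforms to the other, and a general
elephant is a deformation of $S$. So it has the type of $S$.
\end{proof}

\subsection{The diffeomorphism type}

It is a familiar consequence of simultaneous resolution that the smooth
monodromy of a Du Val singularity factors through $W$. For links, this
takes the following form. It will not be used in the calculation of the
homology groups.

\begin{proposition}\label{prop:diffeo}
The diffeomorphism type of $L$ depends only on the datum of $(X,S)$ and on
the $W$-conjugacy class of its monodromy. In particular, the terminal
singularities of a given type have finitely many links.
\end{proposition}

\begin{proof}
Replace $B$ by a small $g$-stable ball $B_0$, and the fibers of $\SC$ by
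their intersections with $B_\varepsilon$. As in Subsection
\ref{subsec:monodromy}, the union of their boundaries is equivariantly
diffeomorphic to $K'\times B_0$. The inverse image $\hG_0$ of $B_0$ is
star-shaped, and its regular part is connected.

Fix $h\in C$. Consider the smooth paths $\lambda:\mathbb R\to\hG_0$ such
that $\lambda(\theta+1)=\lambda(\theta)\circ h$ and $\lambda(0)$ is
regular. Pull $\widetilde\SC$ back to $[0,1]$ along such a path. Near the
two ends, the fibers are fibers of $\SC$, so by \eqref{eq:action} we can
glue the ends by means of $g$. The result has boundary
$(K'\times\partial D)/\langle g\rangle$. Attaching
$(K'\times D)/\langle g\rangle$, we obtain a closed manifold $L(\lambda)$.
The space of these paths is path-connected, and $L(\lambda)$ varies in a
proper smooth family. By Ehresmann's theorem, its diffeomorphism type
depends only on $h$.

An equivariant deformation of $S'$ is induced, equivariantly, from
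$\SC\to B$ \cite{Da,Sl}. So $X'$ is given by an equivariant arc $\gamma$
in $B$. Let $\lambda$ be the lift of
$\theta\mapsto\gamma(\delta e^{2\pi i\theta/r})$ defined by a marking. As
in the preceding proof, it is a path of the above kind for the monodromy
$h$. By Subsection \ref{subsec:monodromy}, we have $L\simeq L(\lambda)$.
\end{proof}

\section{Calculations in root lattices}\label{sec:lattices}

\subsection{General properties}

Let $h\in\Aut(Q)$. We set $V_1=(1-h)V$, which is the orthogonal of $V^h$,
and $Q_1=Q\cap V_1$. Since $Q_1$ is primitive in $Q$, the orthogonal
projection maps $P$ onto the dual lattice $Q_1^*\subset V_1$. Hence
$(1-h)P=(1-h)Q_1^*$, and
\begin{equation}\label{eq:T}
H(h)\simeq\ZM^b\oplus T(h),\qquad b=\dim V^h,\qquad
T(h)=Q_1\big/\bigl(Q_1\cap(1-h)Q_1^*\bigr).
\end{equation}
The alternating form in the next proof is the one which Reeder uses to
study the coinvariants of elliptic elements \cite{Rd}.

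\begin{lemma}\label{lem:form}
We have $T(h)\simeq A(h)\oplus A(h)$ for some finite abelian group $A(h)$.
The order of $T(h)$ divides $\det(1-h|_{V_1})$, and $T(h)$ is killed by
the value at $1$ of the minimal polynomial of $h|_{V_1}$.
\end{lemma}

\begin{proof}
For $v,v'\in Q_1$, write $v=(1-h)\xi$ with $\xi\in V_1$, and let
$\langle v,v'\rangle$ be the class of $(\xi,v')$ in $\QM/\ZM$. We have
$(v,v)=2(\xi,v)$ and $Q$ is even, so this form is alternating. Its radical
is $Q_1\cap(1-h)Q_1^*$. Thus $T(h)$ carries a non-degenerate alternating
form, which gives the first assertion. The others hold because $T(h)$ is a
quotient of $Q_1/(1-h)Q_1$.
\end{proof}

Now let $w\in W$, so that $(1-w)P\subset Q$. One says that $w$ is
\emph{elliptic} if $V^w=0$. In that case
\begin{equation}\label{eq:order}
|A(w)|^2=\det(1-w)\big/[P:Q].
\end{equation}
In general, $R\cap V_1$ is a parabolic subsystem with root lattice $Q_1$,
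and $w$ is an elliptic element of its Weyl group. So \eqref{eq:T} gives
the following reduction.

\begin{lemma}\label{lem:parabolic}
Let $R_1,\dots,R_s$ be the irreducible components of $R\cap V_1$, and
$w_1,\dots,w_s$ the corresponding elliptic factors of $w$. Then
$A(w)\simeq\bigoplus_iA(w_i)$, where $A(w_i)$ is computed in $R_i$.
\end{lemma}

In type $A_n$ the elliptic elements are the $(n+1)$-cycles, and
\eqref{eq:order} gives $A(w)=0$ for them. Hence $A(w)=0$ for all $w\in W$
in this type.

\subsection{Classical types}

A cycle of a signed permutation is \emph{positive} or \emph{negative}
according to the product of its signs.

\begin{proposition}\label{prop:classical}
Let $h$ be a signed permutation of $\ZM^n$, with $a$ positive and $c$
negative cycles. Assume that $R=D_n$, or that $R=A_{n-1}$ and $-h$ is a
permutation. Then
\[
H(h)\simeq\ZM^a\oplus(\ZM/2)^{2k},\qquad
k=\max\bigl(0,\lfloor(c-1)/2\rfloor\bigr).
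\]
\end{proposition}

\begin{proof}
The group $E=\ZM^n/(1-h)\ZM^n$ is $\ZM^a\oplus(\ZM/2)^c$, and each basis
vector maps, up to sign, to the generator attached to its cycle. Let
$E_0\subset E$ be the subgroup where the sum of the coordinates is even,
and let $\eta=(0,\dots,0;1,\dots,1)\in E$. We claim that $H(h)$ is the
image of $E_0$ in $E/\langle\eta\rangle$.

In type $D_n$, the lattice $Q$ is the inverse image of $E_0$, and
$P=\ZM^n+\ZM\varpi$ with $\varpi=(\frac12,\dots,\frac12)$. The vector
$(1-h)\varpi$ has a coordinate $1$ for each sign change of $h$, and its
other coordinates are $0$. Its class in $E$ is killed by $2$ and is odd on
every negative cycle, so it is $\eta$. This proves the claim in type $D_n$.

In type $A_{n-1}$, the lattice $Q$ is the kernel of the sum
$\ZM^n\to\ZM$. This map sends $(1-h)\ZM^n$ onto $2\ZM$, so the image of
$Q$ in $E$ is $E_0$. Moreover $P=\ZM^n/\ZM(1,\dots,1)$. The positive
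cycles are those of even length, and the class of $(1,\dots,1)$ in $E$ is
$\eta$. The claim follows again.

If $c=0$, the image of $E_0$ is free of rank $a$. If $c>0$, then
$E_0\simeq\ZM^a\oplus(\ZM/2)^{c-1}$, and $\eta$ is an element of order $2$
which lies in $E_0$ exactly when $c$ is even.
\end{proof}

\subsection{Exceptional types}

We use Carter's classification of conjugacy classes and his tables of
characteristic polynomials \cite{Car}. We write $\ph_d$ for the $d$-th
cyclotomic polynomial. There are $5$, $12$ and $30$ elliptic classes in
types $E_6$, $E_7$ and $E_8$. For each of them, $\det(1-w)$ is a product
over the components of the label: the factor is $n+1$ for $A_n$, it is $4$
for $D_n$ and $D_n(a_i)$, and it is $9-n$ for $E_n$ and $E_n(a_i)$.

\begin{proposition}\label{prop:E}
For the elliptic classes in type $E_n$, the group $A(w)$ is given by the
following table.
\[
\begin{array}{c|l|l}
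R & w & A(w)\\
\hline
E_6 & E_6,\ E_6(a_1),\ E_6(a_2) & 0\\
 & A_5+A_1 & \ZM/2\\
 & 3A_2 & \ZM/3\\
\hline
E_7 & E_7,\ E_7(a_1),\dots,E_7(a_4) & 0\\
 & A_7,\ D_6+A_1,\ D_6(a_2)+A_1 & \ZM/2\\
 & A_5+A_2 & \ZM/3\\
 & 2A_3+A_1 & \ZM/4\\
 & D_4+3A_1 & (\ZM/2)^2\\
 & 7A_1 & (\ZM/2)^3\\
\hline
E_8 & E_8,\ E_8(a_1),\dots,E_8(a_8) & 0\\
 & D_8,\ D_8(a_1),\ D_8(a_2),\ D_8(a_3) & \ZM/2\\
 & E_7+A_1,\ E_7(a_2)+A_1,\ E_7(a_4)+A_1 & \ZM/2\\
 & A_8,\ E_6+A_2,\ E_6(a_2)+A_2 & \ZM/3\\
 & A_7+A_1,\ D_5(a_1)+A_3 & \ZM/4\\
 & 2A_4 & \ZM/5\\
 & A_5+A_2+A_1 & \ZM/6\\
 & D_6+2A_1,\ 2D_4,\ 2D_4(a_1) & (\ZM/2)^2\\
 & D_4+4A_1 & (\ZM/2)^3\\
 & 8A_1 & (\ZM/2)^4\\
 & 4A_2 & (\ZM/3)^2\\
 & 2A_3+2A_1 & \ZM/2\oplus\ZM/4
\end{array}
\]
\end{proposition}

\begin{proof}
The orders are given by \eqref{eq:order}. This settles the rows where the
order is square-free. The minimal polynomial is $\ph_2$ for $7A_1$ and
$8A_1$; it is $\ph_2\ph_6$ for $D_4+3A_1$, $2D_4$ and $D_4+4A_1$; and it
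is $\ph_2\ph_{10}$, $\ph_4$, $\ph_3$ for $D_6+2A_1$, $2D_4(a_1)$, $4A_2$
respectively. In these cases $A(w)$ is elementary, by Lemma
\ref{lem:form}.

Four classes remain. If $w$ lies in the Weyl group of a subsystem $R'$,
then $(1-w)P\subset\ZM R'$, so $T(w)$ surjects onto $Q/\ZM R'$. The
subsystems $2A_3+A_1$ of $E_7$, and $A_7+A_1$ and $D_5+A_3$ of $E_8$, are
obtained by deleting a node of coefficient $4$ from the extended Dynkin
diagram. For them, $Q/\ZM R'\simeq\ZM/4$. Moreover $2A_3+2A_1$ is
contained in $D_5+A_3$. So in all four cases $A(w)$ has an element of
order $4$. In three of them it has order $4$. For $2A_3+2A_1$ it has order
$8$, and it is killed by $4$ because the minimal polynomial is
$\ph_2\ph_4$.
\end{proof}

\subsection{Twisted exceptional types}

In the two remaining cases, $1-h$ is invertible on $P/Q$. Hence
$Q\cap(1-h)P=(1-h)Q$ and $H(h)=Q/(1-h)Q$. In particular, if $b=0$ then
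$|T(h)|=\det(1-h)$.

\begin{proposition}\label{prop:3D4}
Let $R=D_4$, and let $C$ be a coset of order $3$ in $\Aut(Q)/W$. The
groups $H(h)$, for $h\in C$, are $0$, $\ZM$, $\ZM^2$, $(\ZM/2)^2$ and
$(\ZM/3)^2$.
\end{proposition}

\begin{proof}
The characteristic polynomials of the elements of $C$ are the order
polynomials of the maximal tori of ${}^3D_4$. By \cite{DM}, they are
\[
\ph_1^2\ph_3,\quad \ph_1\ph_2\ph_3,\quad \ph_1\ph_2\ph_6,\quad
\ph_2^2\ph_6,\quad \ph_3^2,\quad \ph_6^2,\quad \ph_{12}.
\]
In the first three cases $|T(h)|$ is a square dividing $3$, $6$ or $2$, so
$T(h)=0$. In the others $b=0$, and $|T(h)|$ is $4$, $9$, $1$, $1$.
\end{proof}

\begin{proposition}\label{prop:2E6}
Let $R=E_6$ and $h=-u$, with $u\in W$. Then $b$ and $A(h)$ are given by
the following table, where $\chi_u$ is the characteristic polynomial
of $u$.
{\small
\[
\begin{array}{l|l|c|c||l|l|c|c}
u&\chi_u&b&A(h)&u&\chi_u&b&A(h)\\
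\hline
1&\ph_1^6&0&(\ZM/2)^3 & A_3+2A_1&\ph_1\ph_2^3\ph_4&3&0\\
A_1&\ph_1^5\ph_2&1&(\ZM/2)^2 & A_4&\ph_1^2\ph_5&0&\ZM/2\\
2A_1&\ph_1^4\ph_2^2&2&\ZM/2 & A_4+A_1&\ph_1\ph_2\ph_5&1&0\\
3A_1&\ph_1^3\ph_2^3&3&0 & A_5&\ph_1\ph_2\ph_3\ph_6&1&0\\
4A_1&\ph_1^2\ph_2^4&4&0 & A_5+A_1&\ph_2^2\ph_3\ph_6&2&0\\
A_2&\ph_1^4\ph_3&0&(\ZM/2)^2 & D_4&\ph_1^2\ph_2^2\ph_6&2&0\\
A_2+A_1&\ph_1^3\ph_2\ph_3&1&\ZM/2 & D_4(a_1)&\ph_1^2\ph_4^2&0&\ZM/4\\
A_2+2A_1&\ph_1^2\ph_2^2\ph_3&2&0 & D_5&\ph_1\ph_2\ph_8&1&0\\
2A_2&\ph_1^2\ph_3^2&0&\ZM/2 & D_5(a_1)&\ph_1\ph_2\ph_4\ph_6&1&0\\
2A_2+A_1&\ph_1\ph_2\ph_3^2&1&0 & E_6&\ph_3\ph_{12}&0&0\\
3A_2&\ph_3^3&0&0 & E_6(a_1)&\ph_9&0&0\\
A_3&\ph_1^3\ph_2\ph_4&1&\ZM/2 & E_6(a_2)&\ph_3\ph_6^2&0&\ZM/3\\
A_3+A_1&\ph_1^2\ph_2^2\ph_4&2&0 &&&&
\end{array}
\]}
\end{proposition}

\begin{proof}
The classes and their polynomials are taken from \cite{Car}, and $b$ is
the multiplicity of $\ph_2$. At $-1$, the other factors which appear have
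absolute value $1$, except that $\ph_1$, $\ph_4$, $\ph_8$ give $2$ and
$\ph_6$ gives $3$. Since $|T(h)|$ is a square, Lemma \ref{lem:form} shows
that $T(h)$ is a $2$-group unless $u$ is of class $E_6(a_2)$. In that case
it has order $9$.

Let $\rho(A)=\dim\FM_2\otimes A$. As $[P:Q]$ is odd, both
$\FM_2\otimes H(h)$ and $\FM_2\otimes H(u)$ are equal to
$Q/(2Q+(1-u)Q)$. Hence
\[
b+2\rho(A(h))=\dim V^u+2\rho(A(u)).
\]
By Lemma \ref{lem:parabolic} and Propositions \ref{prop:classical} and
\ref{prop:E}, we have $\rho(A(u))=1$ for the classes $4A_1$, $A_3+2A_1$
and $A_5+A_1$, and $\rho(A(u))=0$ otherwise. (The first two are the
elliptic classes of $D_4$ and $D_5$ with four negative cycles.) This gives
$\rho(A(h))$ in every row.

When $\rho(A(h))>0$, Lemma \ref{lem:form} shows that $A(h)$ is killed by
$2$, except for the classes $D_4(a_1)$ and $A_3$. For these two, $A(h)$ is
cyclic and $\det(1-h|_{V_1})=16$. For $D_4(a_1)$ we have $b=0$, so
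$A(h)\simeq\ZM/4$. For $A_3$, we have
\[
[(1-h)Q:(1-h)Q_1]=[Q:Q^h\oplus Q_1]>1,
\]
since $Q$ is not an orthogonal sum of two non-zero lattices. So
$|T(h)|<16$, and $A(h)\simeq\ZM/2$.
\end{proof}

\section{Gorenstein singularities}\label{sec:gor}

\subsection{The classification}

Define an integer $\nu(A)$, for eleven groups $A$, as follows.
\[
\begin{array}{c|l}
\nu(A)&A\\
\hline
0&0\\
4&\ZM/2\\
6&\ZM/3,\ (\ZM/2)^2\\
7&\ZM/4,\ (\ZM/2)^3\\
8&\ZM/5,\ \ZM/6,\ (\ZM/3)^2,\ \ZM/2\oplus\ZM/4,\ (\ZM/2)^4
\end{array}
\]

\begin{theorem}\label{th:gor}
The groups $H_2(L)$, for the isolated cDV points of a given type, are
exactly the groups $\ZM^b\oplus A\oplus A$ described below.
\[
\begin{array}{l|l}
cA_n & A=0,\ b\leqslant n\\
cD_n & A=0,\ b\leqslant n;\quad\text{or } A=(\ZM/2)^k,\ k\geqslant1,\
       b+2k+2\leqslant n\\
cE_n & A\text{ one of the eleven groups},\ b+\nu(A)\leqslant n
\end{array}
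\]
A closed $5$-manifold is the link of an isolated cDV point if and only if
it is diffeomorphic to some $b\Sigma\,\#\,kM_2$ or to one of the nine
manifolds \eqref{eq:nine}. (The empty connected sum is $S^5$.)
\end{theorem}

\begin{proof}
By Theorems \ref{th:formula} and \ref{th:real}, we have to list the groups
$H(w)$ for $w\in W$. In type $A_n$ there is no torsion, and $b+1$ is the
number of cycles. In type $D_n$ we apply Proposition \ref{prop:classical}:
the pairs $(a,c)$ which occur are those with $c$ even and
$1\leqslant a+c\leqslant n$.

Let $R=E_n$. The element $w$ is elliptic in a parabolic subsystem of rank
$n-b$. This subsystem has at most one component which is not of type $A$,
and that component is one of $D_4,\dots,D_7$, $E_6$, $E_7$, $E_8$. By
Lemma \ref{lem:parabolic} and Propositions \ref{prop:classical} and
\ref{prop:E}, the group $A(w)$ is one of the eleven, and
$\nu(A(w))\leqslant n-b$. Conversely, consider the chain of parabolic
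subsystems
\[
A_0\subset A_1\subset A_2\subset A_3\subset D_4\subset D_5\subset
E_6\subset E_7\subset E_8 .
\]
By the same propositions, every $A$ with $\nu(A)\leqslant m$ comes from an
elliptic element for the member of rank $m$. We take $m=n-b$.

The last assertion follows because a closed simply connected spin
$5$-manifold is determined up to diffeomorphism by its $H_2$ \cite{Sm}.
\end{proof}

\begin{corollary}
A terminal threefold singularity is a topological manifold if and only if
it is Gorenstein and its monodromy satisfies $\det(1-w)=[P:Q]$.
\end{corollary}

\begin{proof}
If the cone over $L$ is a manifold, then $L$ is a simply connected
homology sphere. Conversely, such an $L$ is $S^5$ by \cite{Sm}. Now use
Theorem \ref{th:formula} and \eqref{eq:order}.
\end{proof}

\subsection{Equations of type $cD_n$}

In this type, the link can be read off from a plane curve. By versality,
every isolated $cD_n$ point has an equation
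\begin{equation}\label{eq:cD}
x^2+y^2z+2y\,q(t)+p(z,t)=0,
\end{equation}
where $q(0)=0$ and $p(z,0)$ has order $n-1\geqslant3$.

\begin{proposition}
Assume that \eqref{eq:cD} has an isolated singularity. Let $s$ be the
number of branches of the curve $zp-q^2=0$. Let $c$ be the number of
branches on which $z$ vanishes to a finite odd order, rounded up to an
even integer. Then
\[
H_2(L)\simeq\ZM^{s-c}\oplus(\ZM/2)^{\max(c-2,\,0)} .
\]
\end{proposition}

\begin{proof}
By Weierstrass preparation, $zp-q^2=-U\Pi$, where $U(z,t)$ is a unit and
$\Pi=\prod_{i=1}^n(z+a_i^2)$, the $a_i$ being Puiseux series in $t$.
Multiplied by $z$, the equation reads $zx^2+(zy+q)^2-U\Pi=0$. Set
$q_1=q/\sqrt{U(0,t)}$, and define new coordinates by $x_1=x/\sqrt U$ and
$zy_1+q_1=(zy+q)/\sqrt U$. The equation becomes
\[
x_1^2+y_1^2z+2y_1q_1-(\Pi-q_1^2)/z=0,
\]
and we may choose the signs of the $a_i$ so that $q_1=\prod a_i$. This is
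the standard form of the semiuniversal deformation over $\hG$, with $W$
acting on the $a_i$ by signed permutations \cite{KaMo}.

The cycles of the monodromy therefore correspond to the branches of
$\Pi=0$. If $z$ is not identically zero on a branch, the cycle is negative
exactly when $\sqrt{-z}$ changes sign around that branch, that is, when
$z$ has odd order. If $z=0$ is a branch, the sign of its cycle is forced,
since an element of $W$ has an even number of negative cycles. So there
are $c$ negative and $s-c$ positive cycles, and Proposition
\ref{prop:classical} applies.
\end{proof}

\subsection{An example of type $cE_8$}

\begin{proposition}
The link of $x^2+y^3+z^5+z^3t^6+zt^{13}=0$ is $M_2\#M_4$. It has no smooth
circle action without fixed points. In particular, it is not the link of a
weighted homogeneous isolated singularity.
\end{proposition}

\begin{proof}
Let $G(z,t)=z^5+z^3t^6+zt^{13}$. The curves $G(z,t)=0$ and $G(z,t^2)=0$
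are reduced and Newton non-degenerate. By Varchenko's formula \cite{Va},
the characteristic polynomials of their Milnor monodromies are
\[
\Delta_1(s)=\frac{(s-1)(s^{15}-1)^2(s^{33}-1)}{s^5-1},\qquad
\Delta_2(s)=\frac{(s-1)(s^{30}-1)^2(s^{33}-1)^2}{s^5-1}.
\]
Let $\zeta=e^{2\pi i/6}$. Adding $x^2+y^3$ tensors the Milnor monodromy
with an operator with eigenvalues $\zeta^{\pm1}$ \cite{ST}. The group
$H_2$ of the link is the group of coinvariants of the result \cite{Mi}.
Hence $H_2(L)$ has order $|\Delta_1(\zeta)|^2=64$.

By Proposition \ref{prop:E}, the monodromy $w\in W(E_8)$ for the elephant
$t=0$ is of class $D_4+4A_1$ or $2A_3+2A_1$. Replacing $t$ by $t^2$
replaces $w$ by $w^2$. Since $\zeta$ is a double root of $\Delta_2$, the
new link has second Betti number at most $4$, so
$\dim V^{w^2}\leqslant4$. This excludes $D_4+4A_1$, whose characteristic
polynomial is $\ph_2^6\ph_6$. Thus
$H_2(L)\simeq(\ZM/2)^2\oplus(\ZM/4)^2$.

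By \cite[Theorem 3]{Ko06}, if a closed simply connected $5$-manifold has a
circle action without fixed points, then for each prime $\ell$ the cyclic
$\ell$-primary summands of its $H_2$ have at most $b_2+1$ different
orders. Here $b_2=0$, and there are two orders for $\ell=2$.
\end{proof}

\section{Singularities of higher index}\label{sec:higher}

\subsection{The classification}

\begin{theorem}\label{th:higher}
The groups $H_2(L)$, for the terminal singularities of index $r>1$ and of
a given type, are exactly the groups $\ZM^b\oplus A\oplus A$ described
below.
\[
\begin{array}{l|l|l}
\text{class}&S'&\text{conditions}\\
\hline
cA/r & A_n & A=0,\ b\leqslant n\\
cAx/2& A_{2m-1} & A=(\ZM/2)^k,\ b+k\leqslant m-1;\quad\text{or }A=0,\ b=m\\
cAx/4& A_{2m} & A=(\ZM/2)^k,\ b+k\leqslant m\\
cD/2 & D_n & A=(\ZM/2)^k,\ b+2k+1\leqslant n\\
cD/3 & D_4 & A=0,\ b\leqslant2;\quad\text{or }A\in\{\ZM/2,\ZM/3\},\ b=0\\
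cE/2 & E_6 & A=(\ZM/2)^k,\ b+k\leqslant3;\quad\text{or }A=0,\ b=4;\\
 & & \text{or }A\in\{\ZM/3,\ZM/4\},\ b=0
\end{array}
\]
\end{theorem}

\begin{proof}
By Theorems \ref{th:formula} and \ref{th:real}, we have to list the groups
$H(h)$ for $h\in C$. For $cA/r$ we have $C=W$, and this was done above.
The classes $cD/3$ and $cE/2$ are given by Propositions \ref{prop:3D4} and
\ref{prop:2E6}.

For the other three we use Proposition \ref{prop:classical}. In the
classes $cAx/2$ and $cAx/4$, the element $-h$ is an arbitrary permutation
of $n=2m$ or $n=2m+1$ letters, with $a$ cycles of even length and $c$ of
odd length. The possible pairs are the $(a,c)\neq(0,0)$ with
$2a+c\leqslant n$ and $c\equiv n\pmod 2$. In the class $cD/2$, the coset
$C$ consists of the signed permutations with $c$ odd (after conjugation in
$\Aut(Q)$, if $n=4$). The only further condition is $a+c\leqslant n$.
\end{proof}

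\subsection{Poincar\'e duality and decomposition numbers}

Let $X$ again be terminal of any index $r$, and write
$H_2(L)\simeq\ZM^b\oplus A\oplus A$. By Theorems \ref{th:gor} and
\ref{th:higher}, the exponent of $A$ is at most $6$, and every value from
$1$ to $6$ occurs. Recall that $b=0$ if and only if the analytic germ $X$
is $\QM$-factorial \cite{Fl}.

For a prime $\ell$, let $d_\ell$ be the multiplicity of the simple
perverse sheaf supported at $0$ in the reduction modulo $\ell$ of the
intersection complex of $X$ over $\ZM_\ell$.

\begin{corollary}
\begin{enumerate}
\item The germ $X$ is an $\FM_\ell$-homology manifold if and only if $b=0$
and $\ell$ does not divide $r|A|$. In particular, a $\QM$-factorial
terminal germ is an $\FM_\ell$-homology manifold for all $\ell\geqslant7$
prime to its index.
\item We have $d_\ell=2\dim\FM_\ell\otimes A$. The values which occur are
all the non-negative even integers for $\ell=2$; they are $0,2,4$ for
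$\ell=3$; they are $0,2$ for $\ell=5$; and $d_\ell=0$ for
$\ell\geqslant7$.
\end{enumerate}
\end{corollary}

\begin{proof}
The germ is an $\FM_\ell$-homology manifold exactly when $L$ is an
$\FM_\ell$-homology sphere, so (1) follows from Theorem \ref{th:formula}.
For an isolated singularity of dimension $3$, the triangles of
\cite[\S2]{Ju} which compare intermediate extension with modular reduction
give $d_\ell=\dim\FM_\ell\otimes H^3(L)_{\mathrm{tors}}$. Since
$H^3(L)\simeq H_2(L)$, we obtain (2) from the two classifications.
\end{proof}

\begin{thebibliography}{KoMo}

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie,
Chapitres IV, V, VI}, Hermann, 1968.

\bibitem[Br]{Br} E.~Brieskorn, \emph{Singular elements of semi-simple
algebraic groups}, Actes du Congr\`es International des Math\'ematiciens
(Nice, 1970), Tome 2, 279--284.

\bibitem[Cai]{Cai} M.~Caib\u ar, \emph{On the divisor class group of
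3-fold singularities}, Internat. J. Math. \textbf{14} (2003).

\bibitem[Car]{Car} R.~W. Carter, \emph{Conjugacy classes in the Weyl
group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem[Da]{Da} J.~Damon, \emph{The unfolding and determinacy theorems
for subgroups of $\mathcal A$ and $\mathcal K$}, Mem. Amer. Math. Soc.
\textbf{50} (1984), no.~306.

\bibitem[DM]{DM} D.~I. Deriziotis and G.~O. Michler, \emph{Character table
and blocks of finite simple triality groups ${}^3D_4(q)$}, Trans. Amer.
Math. Soc. \textbf{303} (1987), 39--70.

\bibitem[Fl]{Fl} H.~Flenner, \emph{Divisorenklassengruppen quasihomogener
Singularit\"aten}, J. Reine Angew. Math. \textbf{328} (1981), 128--160.

\bibitem[HM]{HM} C.~Hertling and M.~Mase, \emph{The integral monodromy of
isolated quasihomogeneous singularities}, Algebra Number Theory
\textbf{16} (2022).

\bibitem[IK]{IK} M.~Ishikawa and A.~Katanaga, \emph{Topology of the links
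of cDV singularities of types $cA_n$ for $n>0$ and $cD_n$ for $n>4$},
arXiv:2607.10688.

\bibitem[Ju]{Ju} D.~Juteau, \emph{Decomposition numbers for perverse
sheaves}, Ann. Inst. Fourier \textbf{59} (2009), 1177--1229.

\bibitem[KaMo]{KaMo} S.~Katz and D.~R. Morrison, \emph{Gorenstein
threefold singularities with small resolutions via invariant theory for
Weyl groups}, J. Algebraic Geom. \textbf{1} (1992), 449--530.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on
affine flag manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem[Ko91]{Ko91} J.~Koll\'ar, \emph{Flips, flops, minimal models,
etc.}, Surveys in Differential Geometry \textbf{1} (1991), 113--199.

\bibitem[Ko05]{Ko05} J.~Koll\'ar, \emph{Einstein metrics on
five-dimensional Seifert bundles}, J. Geom. Anal. \textbf{15} (2005),
445--476.

\bibitem[Ko06]{Ko06} J.~Koll\'ar, \emph{Circle actions on simply connected
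5-manifolds}, Topology \textbf{45} (2006), 643--671.

\bibitem[KoMo]{KoMo} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lo75]{Lo75} E.~Looijenga, \emph{A period mapping for certain
semi-universal deformations}, Compositio Math. \textbf{30} (1975),
299--316.

\bibitem[Lo84]{Lo84} E.~Looijenga, \emph{Isolated singular points on
complete intersections}, Cambridge University Press, 1984.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Singular points of complex
hypersurfaces}, Princeton University Press, 1968.

\bibitem[Mo]{Mo} S.~Mori, \emph{On 3-dimensional terminal singularities},
Nagoya Math. J. \textbf{98} (1985), 43--66.

\bibitem[Rd]{Rd} M.~Reeder, \emph{Elliptic centralizers in Weyl groups and
their coinvariant representations}, Represent. Theory \textbf{15} (2011),
63--111.

\bibitem[Re83]{Re83} M.~Reid, \emph{Minimal models of canonical 3-folds},
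Adv. Stud. Pure Math. \textbf{1} (1983), 131--180.

\bibitem[Re87]{Re87} M.~Reid, \emph{Young person's guide to canonical
singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987),
345--414.

\bibitem[ST]{ST} M.~Sebastiani and R.~Thom, \emph{Un r\'esultat sur la
monodromie}, Invent. Math. \textbf{13} (1971), 90--96.

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple
algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[Sm]{Sm} S.~Smale, \emph{On the structure of 5-manifolds}, Ann. of
Math. \textbf{75} (1962), 38--46.

\bibitem[Va]{Va} A.~N. Varchenko, \emph{Zeta-function of monodromy and
Newton's diagram}, Invent. Math. \textbf{37} (1976), 253--262.

\end{thebibliography}

\end{document}
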